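\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbb{U}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[HQC mappings onto Lyapunov domains]{HQC mappings onto Lyapunov domains and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C62, 31A05; Secondary 30C80}
\keywords{Harmonic maps, quasiconformal maps, co-Lipschitz maps, Lyapunov domains, maximum principle}

\begin{abstract}
Let $h$ be a harmonic quasiconformal (hqc) mapping of the unit disk onto a Lyapunov domain. Bo\v zin and Mateljevi\'c proved that $h$ is co-Lipschitz. We give a short proof, in which the maximum principle is applied to two explicit functions. The only other theorem needed is Lewy's, and quasiconformality enters only as a pointwise inequality between derivatives.
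\end{abstract}

\maketitle

\section{Introduction}

Our setting is a harmonic $K$-quasiconformal ($K$-qc) homeomorphism $h$ of the unit disk $\U$ onto a Lyapunov domain $D$. We write $\T=\partial\U$ and $d(w)=\operatorname{dist}(w,\partial D)$.

\begin{definition}[Lyapunov domains]\label{dlyp}
Let $0<\mu<1$. A bounded Jordan domain $D$ is a \emph{Lyapunov} (or $\mu$-Lyapunov) domain if $\partial D$ has a periodic $C^1$ arc-length parametrization $\gamma$ such that, for some constant $l_1$,
\[
|\gamma'(t)-\gamma'(t')|\le l_1|t-t'|^\mu,\qquad t,t'\in\mathbb R .
\]
\end{definition}

Kalaj \cite{Ka08} showed that $h$ is Lipschitz. The question whether the reverse inequality holds was answered by Bo\v zin and Mateljevi\'c \cite{BM}, and our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Bo\v zin--Mateljevi\'c]\label{main}
Every hqc homeomorphism $h$ of $\U$ onto a Lyapunov domain $D$ is co-Lipschitz: there is $m>0$ such that
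\[
|h(z_1)-h(z_2)|\ge m|z_1-z_2|,\qquad z_1,z_2\in\U .
\]
\end{theorem}

The theorem follows from two inequalities on $\U$, both proved below:
\begin{itemize}
\item[(S-1)] $d(h(z))\ge c_0(1-|z|)$ for some $c_0>0$;
\item[(S-2)] $d(h(z))\le 2(1-|z|^2)\,|\partial h(z)|$.
\end{itemize}

The difficulty lies in (S-1). Place a boundary point of $D$ at $0$, with inner normal $1$. If $D$ is convex, then $\re h$ is a positive harmonic function, and Harnack's inequality gives (S-1). In general $\re h$ changes sign. In \cite{BM} positivity is restored by shrinking the disk to a suitable subdomain, and most of that paper is spent on constructing these subdomains. We change the function instead, and put
\begin{equation}\label{idea}
s=\re h+M|h|^{1+\mu},\qquad v=s-As^{1+\mu}.
\end{equation}
For large $M$ the function $s$ is positive. For large $A$ the function $v$ is then positive and superharmonic where $|h|$ is small. Comparing $v$ with $\log(1/|z|)$ gives (S-1).

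Inequality (S-2) is a form of the classical lemma of Heinz. We obtain it from the second derivative test at a single point.

Section \ref{s_back} compares this argument with earlier ones and fixes notation. Section \ref{s_main} proves (S-1) and (S-2), and Section \ref{s_colip} deduces Theorem \ref{main}. Section \ref{s_further} is not needed for the theorem. It treats Dini-smooth boundaries, and gives a short proof of the result of \cite{BM} on qc images of subdomains of Lyapunov type.

\section{Background}\label{s_back}

The study of hqc self-mappings of the disk goes back to Martio \cite{Ma}, and Pavlovi\'c \cite{Pa} showed that they are bi-Lipschitz. For convex targets, the derivation of the co-Lipschitz property from inequalities of the form (S-1) and (S-2) can be found in Mateljevi\'c \cite{Mat}. We keep that scheme.

Without convexity, Kalaj proved the theorem for $C^{2,\alpha}$ targets \cite{Ka09} and for $C^{1,1}$ targets \cite{Ka11}. In \cite{Ka11} he composes $d\circ h$ with a function of one variable, uses quasiconformality to fix the sign of the Laplacian, and applies Hopf's lemma. Our passage from $s$ to $v$ is the same device. It cannot be applied to $d$ itself in a Lyapunov domain, because $d$ need not be differentiable near $\partial D$.

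We know of two earlier proofs that cover all Lyapunov targets.
\begin{itemize}
\item[(a)] The proof in \cite{BM} uses a qc extension of $h$, the Gehring--Osgood inequality, Mori's theorem and the Kellogg--Warschawski theorem. With these it builds a uniform family of subdomains of $\U$ whose images lie in half-planes.
\item[(b)] Kalaj and Zhong \cite[Appendix C]{KZ}, extending earlier work of Kalaj, prove that hqc homeomorphisms between bounded $C^1$-Dini domains in $\mathbb R^n$ are bi-Lipschitz if they are local diffeomorphisms. This is more general than Theorem \ref{main}. Their approach controls the boundary distance from both sides by barriers made from a regularized distance; for this description we follow \cite[Section 7]{ZW}.
\end{itemize}
Approach (b) is the closest to ours. The simplification comes from observing that (S-1) can be proved for one boundary point at a time. The barrier then need not vanish on $\partial D$ or be comparable to $d$, so the formula \eqref{idea} can replace the regularized distance. We also need no conformal mapping, no distortion or compactness theorem for qc mappings, no Lipschitz bound for $h$, and no boundary values of $h$.

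Two further ideas are borrowed. Correcting a linear function by terms of order $1+\mu$ is classical in proofs of the boundary point lemma for elliptic equations; see the survey \cite{AN}. Our proof of (S-2) follows Ahlfors' method for the Schwarz lemma \cite{Ah}. Up to the constant, (S-2) itself is well known \cite{He,Du,Mat}.

\subsection{Notation}
We write $(w,w')=\re(w\overline{w'})$ for the scalar product, and $n_b$ for the inner unit normal at $b\in\partial D$. The signed distance $\rho=\rho_D$ equals $d$ in $D$ and $-d$ outside $D$.

For a sense-preserving mapping $h$, the least and greatest stretchings of the differential are
\[
\lambda=|\partial h|-|\bar\partial h|,\qquad \Lambda=|\partial h|+|\bar\partial h| .
\]
Thus $|\partial h|\le\Lambda\le2|\partial h|$. A smooth $K$-qc mapping satisfies $\Lambda\le K\lambda$ everywhere.

Let $h$ be harmonic, and let $\sigma$ be a real $C^2$ function whose Hessian $\sigma''$ has operator norm $\|\sigma''\|$. The chain rule gives $\Delta(\sigma\circ h)=\sigma''(h_x,h_x)+\sigma''(h_y,h_y)$, and
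\begin{equation}\label{chain}
\lambda|\nabla\sigma|\le|\nabla(\sigma\circ h)|\le\Lambda|\nabla\sigma|,
\qquad
|\Delta(\sigma\circ h)|\le2\|\sigma''\|\Lambda^2 .
\end{equation}
Here the derivatives of $\sigma$ are evaluated at $h(z)$.

Lewy's theorem \cite{Le} states that the Jacobian of an injective planar harmonic mapping has no zeros. So if $h$ is also injective and sense-preserving, the holomorphic function $\partial h$ has no zeros, and $\log|\partial h|$ is harmonic.

\section{Main estimates}\label{s_main}

\subsection{An auxiliary result}

\begin{lemma}\label{geom}
If $D$ is $\mu$-Lyapunov, there is $M_0>0$ such that
\[
|(w-b,n_b)-\rho(w)|\le M_0|w-b|^{1+\mu},\qquad b\in\partial D,\ w\in\C .
\]
In particular, $(w-b,n_b)\ge-M_0|w-b|^{1+\mu}$ for $w\in D$.
\end{lemma}

\begin{proof}
Let $b'$ be a point of $\partial D$ nearest to $w$. Then $w-b'=\rho(w)n_{b'}$ and $|w-b'|\le|w-b|$. Let $\ell$ be the length of the shorter boundary arc from $b$ to $b'$. On a $C^1$ Jordan curve the ratio of arc to chord is bounded, say by $\beta$, so $\ell\le\beta|b-b'|\le2\beta|w-b|$. Now
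\[
(w-b,n_b)-\rho(w)=(w-b',n_b-n_{b'})+(b'-b,n_b).
\]
By Definition \ref{dlyp}, $|n_b-n_{b'}|\le l_1\ell^\mu$, and $|(\gamma',n_b)|\le l_1\ell^\mu$ along the arc. Hence the right side has modulus at most $l_1\ell^\mu|w-b|+l_1\ell^{1+\mu}$.
\end{proof}

\subsection{The boundary estimate (S-1)}

\begin{proposition}\label{S1}
Let $D$ be a $\mu$-Lyapunov domain, and let $h:\U\to D$ be harmonic with $\Lambda\le K\lambda$. Then there is $c_0>0$ such that $d(h(z))\ge c_0(1-|z|)$ for all $z\in\U$.
\end{proposition}

\begin{proof}
Put $M=M_0+1$ and $A=32MK^2/\mu$. Choose $\delta\in(0,1)$ with
\begin{equation}\label{delta}
4A\delta^\mu\le1,\qquad \delta\le\min_{|z|\le1/2}d(h(z)),
\end{equation}
and put $c_0=\delta^{1+\mu}/4$. It suffices to show that $|h(z)-b|\ge c_0(1-|z|)$ for each $b\in\partial D$. After a rigid motion of the target we may assume that $b=0$ and $n_b=1$. Since $c_0<\delta$, we need only consider points of the open set
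\[
\Omega=\{z\in\U:|h(z)|<\delta\}\subset\{1/2<|z|<1\}.
\]

\emph{The barrier.} The function $\sigma(w)=\re w+M|w|^{1+\mu}$ is smooth in $D$, because $0\notin D$. The gradient of $|w|^{1+\mu}$ has length $(1+\mu)|w|^\mu$, and its Hessian has eigenvalues $(1+\mu)|w|^{\mu-1}$ and $\mu(1+\mu)|w|^{\mu-1}$. By Lemma \ref{geom} and the inequality $4M\delta^\mu\le1$, for $w\in D$ with $|w|\le\delta$ we have
\begin{equation}\label{sigma}
|w|^{1+\mu}\le\sigma\le2|w|,\qquad
|\nabla\sigma|\ge\tfrac12,\qquad
\|\sigma''\|\le2M|w|^{\mu-1}\le4M\sigma^{\mu-1}.
\end{equation}
Let $s=\sigma\circ h$. By \eqref{chain} and \eqref{sigma}, in $\Omega$ we have $\Lambda\le K\lambda\le2K|\nabla s|$ and
\[
\Delta s\le8Ms^{\mu-1}\Lambda^2\le\mu As^{\mu-1}|\nabla s|^2 .
\]
Let $v=s-As^{1+\mu}$. Wherever $|h|\le\delta$ we have $As^\mu\le2A\delta^\mu\le\frac12$, and hence
\begin{equation}\label{v}
\tfrac12|h|^{1+\mu}\le\tfrac12s\le v\le s\le2|h| .
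\end{equation}
For the same reason $0\le1-(1+\mu)As^\mu\le1$, so in $\Omega$
\[
\Delta v=\bigl(1-(1+\mu)As^\mu\bigr)\Delta s-(1+\mu)\mu As^{\mu-1}|\nabla s|^2\le0 .
\]

\emph{The comparison.} The function $u=v-2c_0\log(1/|z|)$ is superharmonic in $\Omega$. At a point of $\partial\Omega\cap\U$ we have $|h|=\delta$, so $v\ge2c_0$ by \eqref{v}. Since $\log(1/|z|)\le\log2<1$, it follows that $u\ge0$ there. At a point of $\partial\Omega\cap\T$ we have $\liminf u\ge0$, because $v>0$ and the logarithm tends to $0$. By the minimum principle, $u\ge0$ in every component of $\Omega$. Therefore
\[
2|h(z)|\ge v(z)\ge2c_0\log\frac1{|z|}\ge2c_0(1-|z|),\qquad z\in\Omega. \qedhere
\]
\end{proof}

\subsection{The interior estimate (S-2)}

\begin{proposition}\label{S2}
Let $h$ be a sense-preserving harmonic homeomorphism of $\U$ onto a bounded domain $D$. Then $d(h(z))\le2(1-|z|^2)|\partial h(z)|$ for all $z\in\U$.
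\end{proposition}

\begin{proof}
Fix $z_0\in\U$ and $0<R<d(h(z_0))$, and translate the target so that $h(z_0)=0$. Since $h$ is a homeomorphism onto $D$, the open set $W=\{|h|<R\}$ has compact closure in $\U$. Put
\[
P=R^2-|h|^2,\qquad Q=\frac{P}{(1-|z|^2)\,|\partial h|}.
\]
The function $Q$ is continuous on $\overline W$, positive in $W$ and zero on $\partial W$. So it attains its maximum at some $z_*\in W$.

By \eqref{chain}, $\Delta P\ge-4\Lambda^2$ and $|\nabla P|\le2|h|\Lambda$. Hence in $W$
\[
\Delta\log P=\frac{P\Delta P-|\nabla P|^2}{P^2}\ge-\frac{4R^2\Lambda^2}{P^2}.
\]
As $\log|\partial h|$ is harmonic, at $z_*$ we get
\[
0\ge\Delta\log Q\ge\frac4{(1-|z_*|^2)^2}-\frac{4R^2\Lambda^2}{P^2}.
\]
Thus $Q\le R\Lambda/|\partial h|\le2R$ at $z_*$, and so $Q(z_0)\le2R$. This says that $R\le2(1-|z_0|^2)|\partial h(z_0)|$. Now let $R\to d(h(z_0))$.
\end{proof}

\section{Proof that $h$ is co-Lipschitz}\label{s_colip}

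\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{S1} and \ref{S2},
\[
c_0(1-|z|)\le d(h(z))\le4(1-|z|)|\partial h(z)| .
\]
Hence $\lambda\ge|\partial h|/K\ge c_0/(4K)$ on $\U$. In other words, the differential of $h^{-1}$ has norm at most $L=4K/c_0$ throughout $D$.

It remains to integrate this bound. Every point of $\overline D$ has an open neighbourhood $V$ such that $V\cap D$ is a bi-Lipschitz image of a convex set. At an interior point take a disk. Near a boundary point, $D$ lies above a $C^1$ graph $\eta=F(\xi)$ in suitable coordinates, and we take the image of a small square under $(\xi,\eta)\mapsto(\xi,\eta+F(\xi))$.

By compactness there are therefore $r,q>0$ such that any $w_1,w_2\in D$ with $|w_1-w_2|<r$ are joined in $D$ by a path of length at most $q|w_1-w_2|$. For such pairs, $|h^{-1}(w_1)-h^{-1}(w_2)|\le qL|w_1-w_2|$. For all other pairs, $|h^{-1}(w_1)-h^{-1}(w_2)|\le2\le(2/r)|w_1-w_2|$.
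\end{proof}

\begin{remark}
The lower bound is explicit: $\lambda\ge\delta^{1+\mu}/(16K)$ on $\U$, with $\delta$ as in \eqref{delta}.
\end{remark}

\section{Further comments and related results}\label{s_further}

\subsection{Dini-smooth targets}
The same proof gives the co-Lipschitz property for Dini-smooth Jordan targets, where it is due to Kalaj and Zhong \cite{KZ}. Suppose that $|\gamma'(t)-\gamma'(t')|\le\omega(|t-t'|)$, where $\int_0^1\omega(t)\,dt/t<\infty$. We may take $\omega$ nondecreasing, concave and $C^1$ on $(0,\infty)$. For instance, use $\frac2t\int_0^t\omega_1$, where $\omega_1$ is the least concave majorant of the modulus of continuity of $\gamma'$. Then $\omega(t)/t$ is nonincreasing, $0\le\omega'(t)\le\omega(t)/t$, and $\int_0^t\omega\ge t\omega(t)/2$.

The proof of Lemma \ref{geom} now gives the bound $M_0|w-b|\,\omega(|w-b|)$. In Proposition \ref{S1} take
\[
\sigma(w)=\re w+2M\int_0^{|w|}\omega(t)\,dt,\qquad v=\Phi(s),
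\]
where $\Phi(0)=0$ and $\Phi'(t)=\exp\bigl(-32MK^2\int_0^t\omega(\tau)\,d\tau/\tau\bigr)$. Replace the first condition in \eqref{delta} by $4M\omega(\delta)\le1$ and $\Phi'(2\delta)\ge\frac12$. Then \eqref{sigma} becomes
\[
|w|\,\omega(|w|)\le\sigma\le2|w|,\qquad|\nabla\sigma|\ge\tfrac12,\qquad\|\sigma''\|\le4M\omega(\sigma)/\sigma .
\]
Hence $\Delta s\le32MK^2s^{-1}\omega(s)|\nabla s|^2$, which gives $\Delta v\le0$. Also $s/2\le v\le s$. The rest of the proof is unchanged, with $c_0=\delta\omega(\delta)/4$.

\subsection{Subdomains of Lyapunov type}
The geometric theorem behind the proof in \cite{BM} concerns qc mappings that need not be harmonic, and is of independent interest. We did not use it, but it follows quickly from Lemma \ref{geom} and quasisymmetry. For a Lyapunov domain $D$ and $b\in\partial D$, put
\[
\mathcal L_D(b;\varepsilon,c,\nu)=\{w:|w-b|<\varepsilon,\ (w-b,n_b)>c|w-b|^{1+\nu}\}.
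\]
This is a convex domain whose shape does not depend on $b$. It is the domain ${\rm Lyp}(\varepsilon,c,\nu)$ of \cite{BM} placed at $b$, with the angle to the tangent replaced by its sine. Each of the two contains the other after $c$ is changed by a factor of at most $\pi/2$.

We use two standard facts; see \cite{AIM}.
\begin{itemize}
\item[(i)] A qc homeomorphism between bounded quasidisks, in particular between Lyapunov domains, extends to a $K_1$-qc homeomorphism of $\C$ for some $K_1$. Put $\alpha=1/K_1$.
\item[(ii)] A $K_1$-qc homeomorphism $f$ of $\C$ is $\alpha$-H\"older on bounded sets, and
\[
\frac{|f(x)-f(z)|}{|f(y)-f(z)|}\le C(K_1)\Bigl(\frac{|x-z|}{|y-z|}\Bigr)^{\alpha}
\quad\text{if }0<|x-z|\le|y-z|.
\]
\end{itemize}

\begin{proposition}[cf.\ {\cite[Section 3]{BM}}]\label{sub}
Let $h:G\to D$ be a qc homeomorphism between $\mu$-Lyapunov domains, extended as in {\rm(i)}. Given $\varepsilon,c>0$ and $0<\nu\le\mu$, there are $\varepsilon',c'>0$ such that, for every $a\in\partial G$,
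\[
\mathcal L_G(a;\varepsilon',c',\alpha^2\nu)\subset G,\qquad
h\bigl(\mathcal L_G(a;\varepsilon',c',\alpha^2\nu)\bigr)\subset\mathcal L_D(h(a);\varepsilon,c,\nu).
\]
\end{proposition}

\begin{proof}
Let $M_0$ serve for both domains in Lemma \ref{geom}, and take $\varepsilon'\le1$ and $c'>M_0$. If $z\in\mathcal L_G(a;\varepsilon',c',\alpha^2\nu)$, the lemma gives $\rho_G(z)\ge(c'-M_0)|z-a|^{1+\alpha^2\nu}>0$, so $z\in G$.

Put $w=h(z)$ and $b=h(a)$, and let $b'\in\partial D$ be nearest to $w$. Applying (ii) to $h$ and $h^{-1}$, we find $C$, depending only on $h$, such that
\[
|w-b|\le C|z-a|^\alpha,\qquad
\frac{\rho_G(z)}{|z-a|}\le\frac{|z-h^{-1}(b')|}{|z-a|}\le C\Bigl(\frac{\rho_D(w)}{|w-b|}\Bigr)^\alpha .
\]
Together these inequalities give
\[
\rho_D(w)\ge\Bigl(\frac{c'-M_0}{C}\Bigr)^{1/\alpha}C^{-\nu}\,|w-b|^{1+\nu}.
\]
Choose $c'$ so large that the coefficient exceeds $c+M_0$, and $\varepsilon'$ so small that $C(\varepsilon')^\alpha\le\min(\varepsilon,1)$. Then Lemma \ref{geom} gives $w\in\mathcal L_D(b;\varepsilon,c,\nu)$.
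\end{proof}

Take $G=\U$, and apply the proposition first to $h$ and then to $h^{-1}$. This gives the two-sided inclusion of \cite{BM}, for all $a\in\T$ and $b=h(a)$, with constants independent of $a$:
\[
\mathcal L_D(b;\varepsilon'',c'',\alpha^4\mu)\subset
h\bigl(\mathcal L_{\U}(a;\varepsilon',c',\alpha^2\mu)\bigr)\subset
\mathcal L_D(b;\varepsilon,c,\mu).
\]

\end{document}
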